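# Preparing an atomic condensate in a Hofstadter band without a chaotic stage

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on bosons in topological bands need a way to load the gas without destroying its coherence. Gross-Pitaevskii (GP) simulations have produced a Hofstadter Bose-Einstein condensate (BEC) holding about 40% of the atoms, after a chaotic stage and roughly a thousand drive periods. Here we show that a selection rule obstructs that protocol, and we construct a lattice protocol whose GP efficiency is exactly 100%. The density is shaped first, and the flux is then inserted around a condensate which does not move. At any ramp speed, interaction strength and system size, inserting the flux at most doubles the excess energy. This bound also holds for the full Bose-Hubbard dynamics. For a periodic target, the final depletion at filling $\bar n$ is $O(1/\bar n)$, uniformly in the volume, and is at most quadratic in the duration. At flux $1/q$ and tunneling $J$, the shortest possible preparation time scales as $\sqrt q/J$.

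## I. Introduction

Artificial gauge fields give neutral atoms access to magnetic fluxes of order one per lattice cell. The Harper-Hofstadter model has been realized by periodic driving [1], and condensation has been observed at flux $1/2$ [2]. Reaching the ground state at a general flux is harder, because a featureless condensate has to acquire a dense pattern of vortices.

Fu *et al.* [3] simulated this process at flux $1/4$ with the drive of Ref. [1]. Their condensate breaks up chaotically and begins to re-form after about 900 periods. About 40% of the atoms are condensed at 1230 periods, and the eventual phase coherence extends over about ten sites. With a roughly tenfold stronger interaction, no condensate forms.

Two earlier proposals are closest to ours.

- Baur and Cooper [4] interpolated linearly between zero-flux and Hofstadter hopping. They obtained an adiabatic route at flux $1/3$, assuming interactions weak enough that the atoms occupy the lowest single-particle state.
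- Wang *et al.* [5] chose Peierls phases for which the noninteracting Meissner ground state of a two-leg ladder does not depend on the flux. They found numerically that fast ramps also work well with interactions.

We borrow the linear interpolation from the first work and the idea of a motionless state from the second. Neither gives a bound on heating in an extended, interacting, two-dimensional system.

Such a bound has to meet three difficulties. The target density is not uniform, the excitation gap closes as the system grows, and interactions can amplify noise through instabilities. We deal with all three by passing through a zero-flux lattice whose ground state already has the target density. A time-reversal inequality between this lattice and the Hofstadter lattice then controls the full nonlinear and many-body dynamics, with no use of a gap.

All results are analytical. Apart from the selection rule in Sec. II, they concern the single-band model, and they use more control than the amplitude ramp of Ref. [3].

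## II. Floquet-Hofstadter theory

The drive of Ref. [3] has wavevectors $(\pi/2a,\pm\pi/2a)$, where $a$ is the lattice constant. The drive and the static lattice are both invariant under translation by $(2a,2a)$. So is the initial condensate, and the GP equation preserves this invariance. The target has quasimomentum $(\pi/2a,0)$ and therefore changes sign under the same translation.

*The noise-free GP solution is thus orthogonal to the target at all times, for every amplitude ramp and every interaction strength.* That protocol can populate the target only by amplifying symmetry-breaking fluctuations. A deterministic protocol must supply the missing phase pattern itself.

We set $\hbar=a=1$ and work on a square-lattice torus or box with $M$ sites $x=(x_1,x_2)$. For a one-body matrix $h$ and $g\ge0$, let

$$E_h=\psi^\dagger h\psi+\frac g2\sum_x m_x^2,\qquad m_x=\psi_x^\dagger\psi_x,\qquad \sum_xm_x=M. \tag{1}$$

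We treat two theories at once.

- **GP theory.** Here $\psi$ is a complex field with $i\dot\psi=h\psi+g|\psi|^2\psi$. We put $\eta=0$.
- **Many-body theory.** There are $N=\bar nM$ bosons, and $\psi_x=a_x/\sqrt{\bar n}$. Up to a constant, $\bar nE_h$ is the Bose-Hubbard Hamiltonian with $U=g/\bar n$. We put $\eta=1/\bar n$.

Brackets denote the GP value or the quantum expectation, and $\|X\|^2=\langle X^\dagger X\rangle$.

The final matrix $h_H$ has nearest-neighbor elements of modulus at most $J$. Its Peierls phases and on-site potential are arbitrary. The Hofstadter model is the case of uniform flux $\alpha$, hopping modulus $J$ and no potential.

The target $\phi_x=\rho_xe^{i\theta_x}$ minimizes the GP energy $E_{h_H}$, with value $E_{\min}$. We take it to be nodeless and write

$$\nu=\min_x\rho_x^2>0,\qquad \sigma=\max_x\rho_x^2 .$$

In the gauge $\tilde h_{xy}=e^{-i\theta_x}(h_H)_{xy}e^{i\theta_y}$, the target is the positive vector $\rho$, and

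$$(\tilde h+g\rho^2-\mu)\rho=0 . \tag{2}$$

Functions of position act as diagonal matrices. A phase imprint returns the state to the original gauge if desired.

## III. Constructing the evolutionary pathway

For a positive vector $r$ with $\sum r_x^2=M$, define

$$u_x=\psi_x/r_x,\qquad P_{xy}=(u_x-u_y)^\dagger(u_x-u_y),\qquad \delta_x=m_x-r_x^2 .$$

If a real symmetric nearest-neighbor matrix $k$ satisfies $kr=0$, expanding $P_{xy}$ gives

$$\psi^\dagger k\psi=-\sum_{\langle xy\rangle}k_{xy}\,r_xr_yP_{xy}. \tag{3}$$

Let $h[r]$ have real hopping $-J$ and on-site potential $J\sum_{y\sim x}r_y/r_x-gr_x^2$. By Eq. (3), $E_{h[r]}$ differs by a constant from

$$D[r]=Q+I,\qquad Q=J\sum_{\langle xy\rangle}r_xr_yP_{xy},\qquad I=\frac g2\sum_x\delta_x^2 . \tag{4}$$

This is a lattice form of the Lassoued-Mironescu splitting [6]. It shows that $r$ is the unique GP ground state of $h[r]$, up to a global phase. On a torus, $h[1]$ is the ordinary undriven lattice.

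**First stage: density shaping.** Choose a real bond flow $F_{xy}=-F_{yx}$ with $\sum_yF_{xy}=\rho_x^2-1$, and let $R=\max|F_{xy}|$. Such a flow exists on any spanning tree. As $\lambda$ rises from 0 to 1 in a time $T_1$, apply

$$h(t)=h[r]+iA,\qquad r_x^2=1+\lambda(\rho_x^2-1),\qquad A_{xy}=\frac{\dot\lambda F_{xy}}{2r_xr_y}. \tag{5}$$

This is inverse engineering in the spirit of Ref. [7]. With $\nu_\lambda=1-\lambda+\lambda\nu$ we have $\nu_\lambda\le r_x^2\le\sigma$, and

$$|A_{xy}|\le\beta\equiv\frac{\dot\lambda R}{2\nu_\lambda},\qquad \tau\equiv\int_0^{T_1}\beta\,dt=\frac{R\ln(1/\nu)}{2(1-\nu)} . \tag{6}$$

For constant $\beta$, the added hopping is at most $J$ once $T_1\ge\tau/J$. If $\rho=1$, this stage is omitted and $\tau=0$.

**Second stage: flux insertion.** As $s$ rises linearly from 0 to 1 in a time $T_2$, apply

$$h(t)=(1-s)\,h[\rho]+s\,\tilde h . \tag{7}$$

No hopping exceeds $J$ during this stage.

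## IV. Guarantees of condensation

Define the initial and final excess energies per atom,

$$\varepsilon_{\rm in}=\langle D[1]\rangle/M,\qquad \varepsilon_{\rm out}=(\langle E_{\tilde h}\rangle-E_{\min})/M .$$

Let $f_{\rm in}$ be the initial fraction of atoms outside the uniform orbital. Let $f_{\rm out}$ be the final fraction outside the target.

Let $\zeta\ge0$ be any number with $E_{h_H}\ge E_{\min}-M\zeta$. In GP theory we take $\zeta=0$. Appendix B shows that one can always take

$$\zeta=\eta\,(w+3g/2), \tag{8}$$

where $w$ is the spectral width of $h_H$.

**Theorem 1.** *Put $K=e^{\Lambda\tau}$, where $\Lambda=\max\{48,\ 8+16(\sigma/\nu)^{1/4}+2\sigma g/J\}$. The following hold for all $T_1>0$ and $T_2\ge0$.*

*(a) The GP solution starting from $\psi=1$ ends exactly in the target.*

*(b) In both theories, and for every initial state,*

$$\varepsilon_{\rm out}\le2K\varepsilon_{\rm in}+\zeta . \tag{9}$$

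*(c) In both theories, and for every initial state,*

$$\sqrt{f_{\rm out}+\eta}\le\sqrt{f_{\rm in}+\eta}+\sqrt{2g\sigma(K\varepsilon_{\rm in}+\zeta)}\,\Big[T_1+\big(1+\tfrac\pi2\big)T_2\Big]. \tag{10}$$

*If $T_2=0$, then (a) and (c) hold with $\zeta=0$ for every nodeless target, whether or not it is a minimizer.*

The constant $K$ does not depend on the ramp times. If the target density has a fixed connected cell of $n_c$ sites, a spanning tree of the cell gives $R\le n_c$. Then $K$ and $\tau$ are also independent of the system size.

For $N$ atoms initially in the uniform orbital, $f_{\rm in}=0$, $\langle Q\rangle=0$ and $\|\delta_x\|^2\le1/\bar n$. Hence $\varepsilon_{\rm in}\le g/2\bar n$. With $T=T_1+T_2$, Eq. (10) gives

$$f_{\rm out}\le\frac{(1+\Gamma T)^2-1}{\bar n},\qquad \Gamma=\big(1+\tfrac\pi2\big)\sqrt{g\sigma\,[(K+3)g+2w]} . \tag{11}$$

This concerns a single orbital extending over the whole sample, so at large filling the coherence is global. It also excludes sustained exponential growth of the depletion along the pathway.

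The following cases need no assumption about the structure of the minimizer.

**Every rational flux and every $g$.** In the Landau gauge, the Hofstadter matrix $h_\alpha$ has a band minimum $e_0$ at zero quasimomentum. Its eigenvector is periodic and, by the Perron-Frobenius theorem, positive [8]. Take this or any other nodeless periodic ground state $\phi$, and put $h_H=h_\alpha-g|\phi|^2$. The added potential cancels the mean-field shift, and

$$E_{h_H}-E_{h_H}(\phi)=\psi^\dagger(h_\alpha-e_0)\psi+I\ge0 .$$

Thus $\phi$ is a minimizer, and $\zeta=0$ in both theories. The condensate lies exactly at the bottom of the Hofstadter band. By energy conservation, the fraction of atoms with single-particle energy at least $e_0+\Delta$ is at most $2K\varepsilon_{\rm in}/\Delta$ at *all* later times.

**Flux $1/2$.** In the gauge with bond phases $\pm\pi/4$, circulating oppositely around adjacent plaquettes, the constant vector has the lowest energy, $-2\sqrt2J$. No shaping or added potential is needed, and $K=1$.

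**Flux $1/4$.** Appendix A gives an explicit ground state with the eight-site cell of Ref. [3], for which

$$\tau=\tfrac18\ln(2+\sqrt2)\approx0.15 .$$

It also shows that the running waves of Ref. [3], together with a uniform force, generate the whole protocol in the high-frequency limit.

**Every real flux, with no added final potential.** For $g>0$, Appendix E reaches any prescribed positive GP excess energy per atom, in a time independent of the flux and of the system size.

## V. Dynamics of Hofstadter BEC formation

We now prove Theorem 1. In the first stage, $(h[r]+gr^2)r=0$ and $\dot r=Ar$, so $r(t)$ solves the GP equation. In the second stage, Eq. (2) gives $(h+g\rho^2)\rho=s\mu\rho$, so only the global phase changes. This proves (a).

### A. Flux insertion at most doubles the excess energy

Define the nonnegative quantities

$$W_0=D[\rho]+M\zeta,\qquad W_1=E_{\tilde h}-E_{\min}+M\zeta .$$

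Let $\overline W_1$ be $W_1$ with $\tilde h$ replaced by its complex conjugate. Time reversal maps one to the other, so $\overline W_1\ge0$.

Since $\rho$ is real, the real part of Eq. (2) shows that $\operatorname{Re}\tilde h+g\rho^2-\mu$ annihilates $\rho$. Equation (2) also gives $E_{\min}=\mu M-\frac g2\sum\rho_x^4$. Using Eq. (3) with $r=\rho$,

$$\tfrac12(W_1+\overline W_1)=\sum_{\langle xy\rangle}(-\operatorname{Re}\tilde h_{xy})\rho_x\rho_yP_{xy}+I+M\zeta\le W_0 .$$

The inequality holds because $|\tilde h_{xy}|\le J$ and $P_{xy}\ge0$. We arrive at the central estimate, valid for fields and for operators:

$$0\le W_1\le2W_0 . \tag{12}$$

Up to a constant, the energy during the ramp is $W=(1-s)W_0+sW_1$. Therefore $d\langle W\rangle/dt=\dot s\langle W_1-W_0\rangle$, and

$$\frac d{dt}\,\frac{\langle W\rangle}{1+s}=\frac{\dot s\,\langle W_1-2W_0\rangle}{(1+s)^2}\le0 . \tag{13}$$

So $\langle W\rangle$ at most doubles along any increasing ramp. In GP theory, $W\ge(1-s)D[\rho]$ also shows that the target is the unique global minimizer for all $s<1$, up to a phase. No mean-field phase transition is crossed.

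The factor 2 is optimal in the class of matrices considered. Take $g=0$ and an $L\times L$ torus with phase $\pi/L$ on each horizontal bond, so that $\rho=1$. One of the plane waves with momentum $\pm2\pi/L$ has its excess energy multiplied by

$$\frac{\cos(\pi/L)-\cos(3\pi/L)}{1-\cos(2\pi/L)}=2\cos(\pi/L).$$

### B. Analysis of the shaping stage

Here we use $D[r]$ as a modulated energy, a device familiar from hydrodynamic limits [9]. It is conserved by its own flow. We therefore need only differentiate it along $\psi'=A\psi$ and $r'=Ar$.

Put $B_{xy}=A_{xy}r_y/r_x$, so that $|B_{xy}|\le\beta$. Direct calculation gives

$$\frac{r_x'}{r_x}=\sum_yB_{xy},\qquad u_x'=\sum_yB_{xy}(u_y-u_x),$$

$$\delta_x'=\sum_yA_{xy}r_xr_y\Big(\frac{\delta_x}{r_x^2}+\frac{\delta_y}{r_y^2}-P_{xy}\Big).$$

Differentiating the weights $r_xr_y$ in $Q$ contributes at most $8\beta\langle Q\rangle$. With $d_{xy}=\|u_x-u_y\|$, differentiating $u$ contributes at most

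$$2J\beta\sum_x\Big(\sum_{y\sim x}r_xr_yd_{xy}\Big)\Big(\sum_{z\sim x}d_{xz}\Big).$$

By Cauchy-Schwarz, each product is at most $(\sum_{y,z\sim x}r_y/r_z)^{1/2}\sum_{y\sim x}r_xr_yd_{xy}^2$. The prefactor is at most $4(\sigma/\nu)^{1/4}$, and each bond is counted twice. Hence

$$\langle Q'\rangle\le\beta\,[\,8+16(\sigma/\nu)^{1/4}\,]\,\langle Q\rangle . \tag{14}$$

For $I$ we need a bound on the square of $X=\nu_\lambda P_{xy}$. We have

$$0\le X\le2(m_x+m_y)\le4\sigma+2(\delta_x+\delta_y).$$

Since $X$ commutes with $m_x+m_y$, we may multiply by $X$ to get $X^2\le4\sigma X+\frac12X^2+2(\delta_x+\delta_y)^2$. Thus

$$X^2\le8\,(\sigma X+\delta_x^2+\delta_y^2).$$

Now use $|A_{xy}r_xr_y|\le\beta\nu_\lambda$ and $\|\delta_x\|\|X\|\le2\|\delta_x\|^2+\|X\|^2/8$:

$$\begin{aligned}\langle I'\rangle&\le g\beta\sum_x\sum_{y\sim x}\|\delta_x\|\big(\|\delta_x\|+\|\delta_y\|+\nu_\lambda\|P_{xy}\|\big)\\&\le g\beta\Big(24\sum_x\|\delta_x\|^2+2\sigma\nu_\lambda\sum_{\langle xy\rangle}\langle P_{xy}\rangle\Big)\\&\le\beta\Big(48\langle I\rangle+\frac{2\sigma g}J\langle Q\rangle\Big).\end{aligned} \tag{15}$$

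Equations (14) and (15) give $d\langle D\rangle/dt\le\Lambda\beta\langle D\rangle$. Therefore $\langle D\rangle\le KM\varepsilon_{\rm in}$ throughout the first stage. Together with Eq. (13), this gives $\varepsilon_{\rm out}+\zeta\le2(K\varepsilon_{\rm in}+\zeta)$, which proves (b).

### C. Condensate depletion

We count the atoms outside the moving orbital $\chi=r/\sqrt M$, as in Pickl's method [10]. In the second stage $r=\rho$. Put

$$a_0=\sum_x\chi_xa_x,\qquad b_x=a_x-\chi_xa_0,\qquad Nf=N-\langle a_0^\dagger a_0\rangle=\sum_x\langle b_x^\dagger b_x\rangle .$$

Up to a constant, the Hamiltonian is $a^\dagger(h+gr^2)a+\bar nI$. Its first term transports $\chi$ exactly, so only the second changes $f$:

$$N|\dot f|\le g\sum_x\|\delta_x\|\,\|Y_x\|,\qquad Y_x=i[a_x^\dagger a_x,a_0^\dagger a_0]=i\chi_x(b_x^\dagger a_0-a_0^\dagger b_x).$$

The $b_x$ commute with $a_0$ and $a_0^\dagger$, and $[b_x,b_x^\dagger]\le1$. Hence $\|Y_x\|\le2\sqrt{\sigma\bar n}\,(\langle b_x^\dagger b_x\rangle+1)^{1/2}$. Cauchy-Schwarz then gives

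$$\Big|\frac d{dt}\sqrt{f+\eta}\Big|\le\sqrt{2g\sigma\langle I\rangle/M}. \tag{16}$$

For a GP field the same calculation has no commutator term $+1$, and it yields Eq. (16) with $\eta=0$.

In the first stage, $\langle I\rangle\le KM\varepsilon_{\rm in}$. In the second stage, Eq. (13) gives

$$\langle I\rangle\le\frac{\langle W\rangle}{1-s}\le\frac{1+s}{1-s}\,M(K\varepsilon_{\rm in}+\zeta).$$

The singularity is integrable in Eq. (16), since $\int_0^1\sqrt{(1+s)/(1-s)}\,ds=1+\pi/2$. This proves (c).

The first stage used neither Eq. (2) nor minimality. This proves the last sentence of Theorem 1. ∎

### D. The shortest preparation time

Exact GP preparation is also possible without complex hopping. Suppose that the real tunnelings $J_1,J_2$ along the two axes can be switched off separately. With both off, on-site potentials imprint any phase pattern in an arbitrarily short time.

Call a unit cell an $\ell_1\times\ell_2$ *comb* if it consists of $\ell_2$ adjacent rows, each of at most $\ell_1$ consecutive sites starting from a common column.

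**Theorem 2.** *Let $\phi$ be a nodeless field whose density is periodic with such a cell. For every $g$, on-site potentials and switching of $J_1,J_2$ carry the uniform GP condensate exactly to $\phi$. Apart from the imprints, this takes a time at most*

$$\frac\pi2\Big[\frac{2(\ell_1-1)}{J_1}+\frac{\ell_2-1}{J_2}\Big]. \tag{17}$$

*A target with nodes can be approached arbitrarily closely within the same time.*

The proof is in Appendix C. The target may be the exact single-band Floquet state of the drive in Ref. [3], including its micromotion. The drive is then started at the corresponding phase, so no high-frequency approximation enters.

That state has a $2\times4$ density cell. The lattice depths $10E_R$ and $6E_R$ of Ref. [3], where $E_R$ is the recoil energy, have the standard tunnelings $J_1\approx0.019E_R$ and $J_2\approx0.05E_R$. At $\omega=0.72E_R$, Eq. (17) is about **30 drive periods**, compared with about 900 for the onset of condensation in Ref. [3]. This figure excludes the time needed for switching and imprinting.

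**Theorem 3.** *Consider the Hofstadter model at flux $p/q$ on a torus whose side is a multiple of $4q$.*

*(a) For every $g$, the GP dynamics can approach some single-particle ground state arbitrarily closely in a time $3\pi\sqrt q/(2J)$.*

*(b) There are absolute constants $c,f_0,q_0>0$ with the following property for $p=1$ and $q\ge q_0$. Starting from uniform mean density, it takes a time at least $c\sqrt q/J$ to place a fraction $1-f_0$ of the atoms in any one ground-state orbital. This holds in both theories, for arbitrary on-site potentials, on-site interactions and nearest-neighbor hoppings of modulus at most $J$.*

The proof is in Appendix D.

## VI. Conclusions

A chaotic stage is not needed to form a Hofstadter BEC. Once the density has been shaped, the flux can be inserted at any speed while the condensate remains the GP ground state. Equation (12) bounds the heating without a gap or a linearization, and it carries over to the many-body problem.

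The results have the following limits.

- The constant $K$ is a worst-case bound and can be large.
- We do not prove that interacting minimizers without an added potential are nodeless and periodic. Appendix E avoids this question at the price of an arbitrarily small excess energy.
- The noise and many-body bounds apply to the lattice Hamiltonians (5) and (7). They do not cover interband transitions or absorption from a finite-frequency drive during a long hold, which call for other methods [11].

## Appendix A: Flux 1/4 and its Floquet realization

Take

$$(h_\alpha\phi)_x=-J\big[\phi_{x+e_1}+\phi_{x-e_1}+i^{x_1}\phi_{x-e_2}+i^{-x_1}\phi_{x+e_2}\big].$$

Its bands obey $(e/J)^4-8(e/J)^2+4=2\cos4k_1+2\cos4k_2$, so $e_0=-2\sqrt2J$.

Let $z=1/\sqrt2$, and let $v$ be the four-periodic sequence with values $(1+z,\,z,\,1-z,\,z)$ at $0,1,2,3$. Substitution shows that each $\phi^{(k)}_x=i^{kx_2}v(x_1-k)$ has energy $e_0$. Consider

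$$\phi=\tfrac12\big[\phi^{(0)}+\phi^{(2)}+e^{-i\pi/4}(\phi^{(1)}-\phi^{(3)})\big],\qquad \rho_x^2=1+z\sin\frac{\pi(x_1+x_2)}2 .$$

This state is invariant under translation by $(0,4)$ and under the magnetic translation $\phi_x\mapsto(-1)^{x_2}\phi_{x-(2,2)}$. Hence $\tilde h$ has periods $(2,\pm2)$. The potential $-g\rho^2$ is a single standing wave.

The flow $F_{xy}=(\rho_x^2-\rho_y^2)/4$ has the required divergence, with $R=z/4$. Since $\nu=1-z$, Eq. (6) gives $\tau=\frac18\ln(2+\sqrt2)$. For $g\le4J$ we have $\Lambda=48$, so $K=(2+\sqrt2)^6$.

To realize the protocol, first gauge its on-site terms into time-dependent bond phases. This preserves the periods and changes no density or current. It remains to synthesize an arbitrary hopping pattern with periods $(2,\pm2)$. We do this by time sharing, as in Ref. [12], starting from a plain lattice with tunneling $J_0$.

Let the amplitudes and phases of the two running waves of Ref. [3] be independent functions of time. They then produce any on-site potential which changes sign under shifts by $(2,0)$ and by $(0,2)$. Pulses of these waves and of a uniform force generate rotating-frame phases $k_1x_1+k_2x_2+S_x$. Along a row, $S$ takes the values $(S_0,S_1,-S_0,-S_1)$, with independent values in rows 0 and 1. The four horizontal bond phases in a row are

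$$k_1+S_1-S_0,\qquad k_1-S_0-S_1,\qquad k_1+S_0-S_1,\qquad k_1+S_0+S_1 .$$

Hold the first phase at a chosen value $\gamma$, and average over $k_1\in\{0,\pi/2\}$, $S_0+S_1\in\{0,\pi\}$ and $k_2\in\{0,\pi\}$. The other three bonds cancel, as do all vertical bonds. Averaging over two values of $\gamma$ also sets the modulus. Both rows can be treated at once.

Cycling through the four positions and the two directions produces any pattern with moduli at most $J_0/8$. The noise-free GP equation reduces to eight coupled ordinary differential equations. The classical averaging theorem therefore gives an amplitude error $O(1/\omega)$ at fixed duration, where $\omega$ is the cycling frequency. This error is independent of the system size.

## Appendix B: Lower bound on the many-body energy

We use the coherent-state form of the quantum de Finetti theorem [13]. For an $N$-boson state $\Psi$, let $d\pi(z)$ be the probability measure on the unit sphere of $\mathbb C^M$ proportional to $|\langle z^{\otimes N},\Psi\rangle|^2dz$. For any orbital $v$,

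$$\int|\langle v,z\rangle|^{2k}d\pi=\frac{(N+M-1)!}{(N+M+k-1)!}\,\big\langle a(v)^ka^\dagger(v)^k\big\rangle .$$

Average the GP inequality $E_{\min}\le E_{h_H}(\sqrt Mz)$, using $k=1,2$. With $t=\langle\psi^\dagger h_H\psi\rangle$ and $n_x=a_x^\dagger a_x$,

$$E_{\min}\le t+\frac{\operatorname{Tr}h_H-t}{\bar n+1}+\frac g2\sum_x\frac{\langle(n_x+1)(n_x+2)\rangle}{(\bar n+1)^2}.$$

Both $t/M$ and $\operatorname{Tr}h_H/M$ lie between the extreme eigenvalues of $h_H$. Also, $(3\bar n+2)/(\bar n+1)^2\le3/\bar n$. Hence $E_{\min}\le\langle E_{h_H}\rangle+M(w+3g/2)/\bar n$, which is Eq. (8).

## Appendix C: Preparation with on-site potentials

We prove Theorem 2. The construction combines density and phase engineering, as was proposed for solitons in Ref. [14].

Leave the tunneling $J_d$ on along one axis only, and select a periodic set of disjoint *active* bonds. Imprint a phase step $\pi/2$ from donor to receiver across each active bond, and no step across the other, *idle*, bonds. On a torus we take the side to be a multiple of four periods, so that the phases close.

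Apply the potential

$$V_x=J_d\sum_{y:\ xy\ {\rm idle}}\frac{r_y}{r_x}-gr_x^2,$$

where $r(t)$ is the intended amplitude. Substitution in the GP equation shows that all phases stay fixed. On an active bond from $x$ to $y$,

$$\dot r_x=-J_dr_y,\qquad \dot r_y=J_dr_x,$$

and all other amplitudes are constant. This is a rotation within the positive quadrant. Any transfer which leaves the donor nonempty therefore takes less than $\pi/(2J_d)$. When a transfer is complete, a new imprint makes its bond idle.

The rows of the comb and their common column form a tree. It carries a unique flow converting the density 1 into $|\phi|^2$. Carry out its transfers in all cells and rows in parallel, in this order:

1. Row transfers toward the common column, from the outside inward. This takes at most $\ell_1-1$ rounds.
2. Transfers along the column, with upstream bonds first. This takes at most $\ell_2-1$ rounds.
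3. Row transfers away from the column, from the inside outward. This takes at most $\ell_1-1$ rounds.

Every site receives all of its inflow before any outflow. Its density therefore never falls below $\min(1,|\phi_x|^2)$, and $V$ stays finite. A last imprint supplies the phase of $\phi$. Adding the rounds gives Eq. (17).

For a target with nodes, use the density $(1-\epsilon)|\phi|^2+\epsilon$. The time bound does not depend on $\epsilon$. ∎

## Appendix D: Optimality of the time scale

**Upper bound.** Let $\ell=\lceil\sqrt q\rceil$. The sublattice $x_1+\ell x_2\equiv0\pmod q$ has index $q$, so its cell encloses an integer flux. Its magnetic translations therefore commute with each other and with $h_\alpha$. A joint eigenvector in the ground space has a density periodic under this sublattice.

The set $\{0\le x_1<\ell,\ 0\le x_1+\ell x_2<q\}$ is a unit cell, and it is a comb with $\ell_1,\ell_2\le\ell$. Since $\ell-1<\sqrt q$, Theorem 2 gives Theorem 3(a).

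**Ground states are not uniform.** Now let $\alpha=1/q$, and let $C$ denote absolute constants. Write $\nabla_{\!A}$ for the covariant bond difference. A ground state $\phi$, with $\rho=|\phi|$ and $\sum\rho_x^2=M$, satisfies

$$\sum_{\langle xy\rangle}|\nabla_{\!A}\phi|^2=(4+e_0/J)M\le CM/q . \tag{D1}$$

The inequality follows from a smooth trial bump of width $\sqrt q$. In a Landau gauge centered on the bump, the bond phases on its support are $O(q^{-1/2})$.

We claim that there is a $c_1>0$ such that, for all large $q$,

$$\sum_x(\rho_x-1)^2\ge c_1M. \tag{D2}$$

Suppose not. Then there is a sequence $q\to\infty$ along which the left side is $o(M)$. Average over the positions of a square of side $\lceil\sqrt q\rceil+1$. This yields a square on which $\sum|\nabla_{\!A}\phi|^2\le C$ and the mean of $(\rho-1)^2$ tends to zero.

Use a Landau gauge based at a corner of this square, and rescale lengths by $q^{-1/2}$. The bilinear interpolants of $\phi$ are bounded in $H^1$ of the unit square. A subsequence converges in $L^2$ to a function $\Phi$ with $|\Phi|=1$, while $q(4+e_0/J)$ converges to a number $e$.

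Testing the lattice eigenvalue equation against smooth, compactly supported functions gives $(-i\nabla-\mathbf A)^2\Phi=e\Phi$, where $\operatorname{curl}\mathbf A$ is a nonzero constant. By elliptic regularity, $\Phi=e^{iS}$ is smooth. The field $\mathbf v=\nabla S-\mathbf A$ then has $|\mathbf v|^2=e$, zero divergence and constant nonzero curl. Its components are harmonic, so $0=\Delta|\mathbf v|^2=2|\nabla\mathbf v|^2$. This contradicts the nonzero curl and proves Eq. (D2).

**Transport.** The last step is a continuity-equation speed limit of the type used in Refs. [15,16]. Put $t_x=\min(\rho_x-1,1)$. Then $|t_x|\le1$, and

$$\sum_xt_x(\rho_x^2-1)\ge\sum_x(\rho_x-1)^2\ge c_1M .$$

Since $|\rho_x-\rho_y|\le|\nabla_{\!A}\phi|$, Eq. (D1) and Cauchy-Schwarz give $\sum_{\langle xy\rangle}|\rho_x^2-\rho_y^2|\le C_1M/\sqrt q$, with $C_1$ absolute.

Let $\bar t$ be the average of $t$ over $b\times b$ shifts, where $b=\lfloor c_1\sqrt q/(2C_1)\rfloor$. Moving the average onto $\rho^2$ shows that

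$$\sum_x\bar t_x(\rho_x^2-1)\ge c_1M/2 .$$

Moreover, $|\bar t_x|\le1$, and $|\bar t_x-\bar t_y|\le2/b$ on bonds.

Suppose a fraction $1-f$ of the atoms occupies $\phi$. The normalized one-body density matrix is then within $2\sqrt f$ of the projector on $\phi$ in trace norm. Hence $\sum_x|\langle m_x\rangle-\rho_x^2|\le2\sqrt fM$. For $f\le f_0=(c_1/8)^2$, the quantity $Z=\sum_x\bar t_x(\langle m_x\rangle-1)$ must have grown from 0 to at least $c_1M/4$.

On-site terms do not change $m_x$. The current on a bond is at most $2J|\langle\psi_x^\dagger\psi_y\rangle|\le J\langle m_x+m_y\rangle$. Therefore $|\dot Z|\le8JM/b$, and $T\ge c_1b/(32J)$. This proves Theorem 3(b). ∎

## Appendix E: Arbitrary flux

Take the Hofstadter model with any real $\alpha$ and $g>0$, in a box whose side is a multiple of a block size $\ell$. We construct a nodeless target with energy at most $E_{\min}+\epsilon M$. The quantities $\ell$, $R$, $\sigma$ and $1/\nu$ will be bounded in terms of $\epsilon$, $g$ and $J$ alone.

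Uniform amplitudes with random phases show that $E_{\min}\le gM/2$. A minimizer therefore has

$$\mu M=2E_{\min}-\phi^\dagger h_\alpha\phi\le(g+4J)M .$$

Its stationary equation at the site of largest density gives $|\phi_x|^2\le\sigma_0\equiv1+8J/g$.

Cut the minimizer into $\ell\times\ell$ blocks. Magnetic translations permute the blocks without changing their internal energies. Any rearrangement thus changes the total energy by at most $8J\sigma_0M/\ell$.

Place the blocks along a snake path. At each step choose a block whose excess mass $\sum(|\phi_x|^2-1)$ has the sign opposite to the running total, or any block if that total is zero. All running totals are then at most $\sigma_0\ell^2$ in modulus. Join spanning trees of consecutive blocks by single bonds. The flow on the resulting tree has $R\le2\sigma_0\ell^2$.

Next replace the density by $(1-\nu)|\phi|^2+\nu$, keeping the phases. This does not increase $R$, and it costs $O(\sqrt\nu)$ in energy per site. Taking $\ell$ large and $\nu$ small gives the required target. The first stage prepares its amplitude $\rho$ exactly, in a time $\tau/J$ bounded independently of $\alpha$ and $M$.

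This target need not satisfy Eq. (2). In the second stage, replace $h[\rho]$ by $h[\rho]+\xi$, where

$$\xi_x=\operatorname{Re}(\tilde h\rho)_x/\rho_x+g\rho_x^2 .$$

Equation (3), applied to $h[\rho]+\xi-\operatorname{Re}\tilde h$, gives $E_{\operatorname{Re}\tilde h}\le E_{h[\rho]+\xi}$, with equality at $\psi=\rho$. Equations (12) and (13) therefore hold in GP theory with $W_0=E_{h[\rho]+\xi}-E_{\min}$. The final excess energy per atom is at most $2\epsilon$, at every insertion speed.
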